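\documentclass[aps,prl,onecolumn,notitlepage,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Luttinger-Ward Formalism in the Thermodynamic Limit\\ for Euclidean Lattice Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Lindsey constructed the Luttinger-Ward functional for Euclidean field theories on a finite lattice. We construct it on $\Z^d$, in every dimension and at every coupling strength. The functional and its derivative have a thermodynamic limit at every translation-invariant Green's function of finite entropy, with no assumption on the decay of correlations. The solutions of the resulting Dyson equation are exactly the equilibrium Green's functions, also at phase transitions. Every bounded Green's function with bounded inverse arises from a unique quadratic Hamiltonian, and its self-energy is an integrable function of momentum. Two features of the finite theory are false in the limit: the Dyson equation can have several solutions, and the functional need not extend continuously to the boundary of its domain.
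\end{abstract}
\maketitle

The Luttinger-Ward (LW) formalism~\cite{LW} describes an interacting system through its Green's function $G$. One functional $\Phi[G]$, determined by the interaction alone, generates the self-energy, and the physical $G$ is then found from the Dyson equation. Lin and Lindsey~\cite{LL,LL2} made this rigorous for Euclidean field theories with finitely many sites. They proved that quadratic Hamiltonians $A$ and positive definite matrices $G$ are in bijection, that the Dyson equation selects the minimizer of the free energy, and that $\Phi$ extends continuously to singular $G$.

The formalism is mostly applied to bulk matter, where these theorems do not apply. Their proofs use the smoothness of the free energy, which phase transitions destroy. The Gibbs variational principle in infinite volume is classical~\cite{Israel,Georgii,LP}, but the LW formalism needs the inverse passage from $G$ to $A$. For related inverse problems, uniqueness of the potential is known in suitable classes of decaying potentials~\cite{GR,FHJ}, and existence has been proved at low density by cluster expansion~\cite{Koralov}. Here there is no small parameter, and no decay of $A$ is known in advance.

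In this Letter, we extend the variational structure and the LW functional of Ref.~\cite{LL} to the infinite lattice at arbitrary coupling. Two ideas replace smoothness. First, linear filtering of the field identifies the derivative of the limiting functional without any control of the phase diagram. Second, near-equilibrium states can be built from independent blocks, and a small set of momenta can be removed from such a state at negligible cost. This yields the converse of the Dyson equation and, under a regularity condition on $G$, excludes singular self-energies. We also determine by counterexamples which conclusions of Ref.~\cite{LL} do not survive.

For finitely supported $x\in\R^{\Z^d}$, $d\ge1$, let $U(x)=\sum_X u_X(x_X)$. Here $X$ runs over nonempty subsets of $\Z^d$ of bounded cardinality, the family $(u_X)$ is translation invariant, and each $u_X$ is an even $C^2$ function with $u_X(0)=0$. We assume that for some $p>2$, $c>0$ and translation-invariant weights $w_X$,
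\begin{equation}
|\partial^\alpha u_X(y)|\le w_X(1+|y|)^{p-|\alpha|}\quad(|\alpha|\le2),\qquad
\sum_{X\ni0}w_X<\infty,\qquad U(x)\ge c\|x\|_p^p-C\|x\|_2^2. \label{U}
\end{equation}
This covers the $\varphi^4$ theory at every positive coupling. It also covers the interaction $\frac18\sum v_{i-j}x_i^2x_j^2$ of Ref.~\cite{LL} for summable $v$, provided that $v$ has a positive Fourier transform, or that $v\ge0$ and $v_0>0$.

Let $\La=\{1,\dots,L\}^d$ and $n=L^d$. Limits in $\La$ are taken as $L\to\infty$, and constants never depend on $\La$. We regard $x\in\R^\La$ as zero outside $\La$ and write $S$ for the differential entropy. For a symmetric matrix $B$ and a positive semidefinite matrix $K$, set
\[
\Omega_\La[B]=-\log\int_{\R^\La}e^{-\frac12x^TBx-U(x)}\ud x,\qquad
\mc F_\La[K]=\sup\{S(x)-\E U(x):\E xx^T=K\}.
\]
We use the following results of Refs.~\cite{LL,LL2}. The functional $\mc F_\La$ is concave, and $\Omega_\La[B]=\min_K(\frac12\Tr[BK]-\mc F_\La[K])$. For $K\succ0$ the LW functional $\Phi_\La[K]=2\mc F_\La[K]-\log\det(2\pi eK)$ is smooth, with gradient $\Sigma_\La[K]$. The supremum defining $\mc F_\La[K]$ is attained by the Gibbs measure with $B=K^{-1}+\Sigma_\La[K]$.

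Let $\T=(\R/2\pi\Z)^d$, with normalized Haar measure $\mathrm dk$. Functions and measures on $\T$ are real and even, and a function $h$ is identified with the measure $h\ud k$. A measure $G$ defines the matrices $G_\La=(\int e^{ik\cdot(i-j)}\ud G)_{i,j\in\La}$. In the other direction, a symmetric matrix $K$ has the symbol
\[
\overline K(k)=\frac1n\sum_{i,j\in\La}K_{ij}e^{-ik\cdot(i-j)},\qquad\text{so that}\qquad \frac1n\Tr[h_\La K]=\int h\overline K\ud k .
\]
In particular $\overline{G_\La}$ is the Fej\'er mean of $G$.

By Bochner's theorem, the translation-invariant Green's functions form the cone $\mc G$ of finite positive measures on $\T$. We write $\|G\|$ for the total variation norm and $g$ for the density of the absolutely continuous part of $G$. The role of the positive definite matrices is played by
\[
\mc D=\Big\{G\in\mc G:\int\log g\ud k>-\infty\Big\}.
\]
Elements of $\mc D$ may have atoms, which describe long-range order, and singular continuous parts. We call $G\neq0$ \emph{regular} if $G=g\ud k$ and $\overline{G_\La}\le Cg$ almost everywhere for all $L$. Taking $L=1$ shows that $1/g$ is then bounded. If $g$ and $1/g$ are bounded, then $G$ is regular. So are the critical propagators $g\asymp|k|^{-\alpha}$ with $0\le\alpha\le2$ and $\alpha<d$.\footnote{The Fej\'er mean is $O(L^\alpha)$, which suffices for $|k|\le1/L$. For larger $|k|$, momenta of size at least $c|k|$ contribute $O(|k|^{-\alpha})$. A dyadic shell of radius $r<c|k|$ contributes $O(L^{-1}|k|^{-2}r^{1-\alpha}\min(1,Lr)^{d-1})$, and these terms sum to $O(|k|^{-\alpha})$.} Quadratic Hamiltonians are taken from the class $\mc A$ of integrable functions on $\T$ that are bounded below.

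Let $\mc P$ be the set of stationary laws $\nu$ on $\R^{\Z^d}$ with $\E|x_0|^p<\infty$. Each has a Green's function $G_\nu$, defined by $\E x_0x_j=\int e^{ik\cdot j}\ud G_\nu$, and entropy and energy densities
\[
s(\nu)=\lim_\La\frac{S(x_\La)}n=\inf_\La\frac{S(x_\La)}n,\qquad
e(\nu)=\lim_\La\frac{\E U(x_\La)}n=\sum_{X\ni0}\frac{\E u_X(x_X)}{|X|}.
\]
Both are affine in $\nu$; see Ch.~15 of Ref.~\cite{Georgii} for the statements about $s$. Our main results are Theorems~\ref{var}--\ref{rep}.

\begin{thm}[Variational structure]\label{var}
For every $G\in\mc G$,
\[
\lim_\La\frac1n\mc F_\La[G_\La]=f[G]:=\max\{s(\nu)-e(\nu):\nu\in\mc P,\ G_\nu=G\}.
\]
The functional $f$ is concave, weakly upper semicontinuous, and finite exactly on $\mc D$. For every $A\in\mc A$,
\begin{equation}
\omega[A]:=\lim_\La\frac1n\Omega_\La[A_\La]=\inf_{G\ \mathrm{regular}}\Big(\frac12\int A\ud G-f[G]\Big). \label{omega}
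\end{equation}
If $A$ is continuous, the infimum may be taken over all of $\mc G$. It is then attained, in particular at each weak limit point of the symbols of the finite-volume Green's functions. Conversely, $f[G]=\inf_{A\in C(\T)}(\frac12\int A\ud G-\omega[A])$.
\end{thm}

When $A$ is continuous or $G$ is regular, we call $G$ an \emph{equilibrium Green's function} for $A$ if $\omega[A]=\frac12\int A\ud G-f[G]$.

\begin{thm}[Luttinger-Ward functional]\label{lw}
For every $G\in\mc D$,
\begin{equation}
\lim_\La\frac1n\Phi_\La[G_\La]=\phi[G]:=2f[G]-\int\log(2\pi eg)\ud k. \label{phi}
\end{equation}
There is a unique finite signed measure $\Theta[G]$ such that $\frac{\mathrm d}{\mathrm dt}\phi[(1+th)G]\big|_{t=0}=\int h\ud\Theta[G]$ for all $h\in C(\T)$. For every trigonometric polynomial $h$,
\begin{equation}
\lim_\La\frac1n\Tr\big[h_\La\Sigma_\La[G_\La]G_\La\big]=\int h\ud\Theta[G]. \label{theta}
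\end{equation}
For $A\in C(\T)$, the equilibrium Green's functions are exactly the solutions $G\in\mc D$ of the Dyson equation
\begin{equation}
A\,G=\mathrm dk+\Theta[G]. \label{dyson}
\end{equation}
\end{thm}

Both $\phi$ and $\Theta$ are universal, in that they do not involve $A$. The measure $\Theta$ is the product $\Sigma G$, so Eq.~\eqref{dyson} is the form $AG=1+\Sigma G$ of the Dyson equation. This form remains meaningful in an ordered phase. The theorem shows in particular that the exact equation has no metastable or spurious solutions. For regular $G$ we can divide by $G$ and solve the inverse problem.

\begin{thm}[Representability and self-energy]\label{rep}
Every regular $G$ is an equilibrium Green's function for exactly one $A\in\mc A$, up to null sets. It is given by
\[
A=1/g+\Sigma[G],
\]
where $\Sigma[G]$ is an integrable function, bounded below, with $\Theta[G]=\Sigma[G]\,G$. For every trigonometric polynomial $h$, we have $\frac1n\Tr[h_\La\Sigma_\La[G_\La]]\to\int h\,\Sigma[G]\ud k$.
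\end{thm}

Thus the spatially averaged entries of the finite-volume self-energy converge. By the Riemann-Lebesgue lemma, the limiting kernels of $\Sigma$ and $A$ vanish at large distances.

We next consider the boundary $\mc G\setminus\mc D$. Let $J(x)\ge0$ be the relative entropy of the law of $x$ with respect to the centered Gaussian with the same second moments. Then
\begin{equation}
\Phi_\La[K]=-2\inf\{J(x)+\E U(x):\E xx^T=K\}. \label{J}
\end{equation}
For singular $K$ we take this as the definition. It agrees with the boundary formula of Ref.~\cite{LL}.

\begin{thm}[Extension to the boundary]\label{bdry}
The limit $\phi[G]:=\lim_{t\downarrow0}\phi[G+t\ud k]$ is finite for every $G\in\mc G$ and agrees with Eq.~\eqref{phi} on $\mc D$. It is upper semicontinuous in total variation. We have $\limsup_\La\Phi_\La[G_\La]/n\le\phi[G]$, and $\Phi_\La[G_\La]/n\to\phi[G]$ whenever $g>0$ Lebesgue-almost everywhere on $\supp G$. If $G$ is singular, then
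\begin{equation}
\phi[G]=-2\min\{e(\nu):G_\nu=G\}. \label{sing}
\end{equation}
\end{thm}

Unlike their finite-lattice counterparts, Theorems~\ref{lw} and~\ref{bdry} assert neither uniqueness for the Dyson equation nor continuity at the boundary. Both assertions would be false.

\begin{thm}[Failure of uniqueness and continuity]\label{fail}
Let $U(x)=\lambda\sum_ix_i^4$ with any $\lambda>0$.

(a) If $d\ge3$, there is a trigonometric polynomial $A$ for which Eq.~\eqref{dyson} has more than one solution.

(b) For every $d\ge1$, the functional $\phi$ on $\mc D$ has no extension to $\mc G$ that is continuous in total variation.
\end{thm}

The bold diagrammatic expansion need not commute with the thermodynamic limit either. Take $U=\lambda\sum x_i^4$ and a probability measure $G$ whose support is Lebesgue null. The field $\sqrt2\cos(k\cdot j+\theta)$, with $k$ drawn from $G$ and $\theta$ uniform, gives $\phi[G]\ge-3\lambda$ by Eq.~\eqref{sing}. The first-order bold diagrams give $-6\lambda$.

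Two questions remain open. We do not know whether $\Theta[G]\ll G$ for every $G\in\mc D$, or whether the support condition in Theorem~\ref{bdry} is needed. Note also that Eq.~\eqref{U} imposes polynomial growth, which the finite-lattice theory does not require.

\vspace{1em}
\textit{Proof of Theorem~\ref{var}:}
We begin with two facts used throughout. For random $x\in\R^\La$, put $\nn x=(\E\|x\|_p^p/n)^{1/p}$. If $\nn x$ and $\nn y$ are bounded, then Taylor's formula, H\"older's inequality and Eq.~\eqref{U} give
\begin{align}
|\E U(x+y)-\E U(x)|+|\E\,\nabla U(x)\cdot y|&\le Cn\nn y,\label{T1}\\
|\E[U(x+y)-U(x)-\nabla U(x)\cdot y]|&\le Cn\nn y^2.\label{T2}
\end{align}
The second fact is Szeg\H{o}'s formula
\begin{equation}
\lim_\La\frac1n\log\det G_\La=\inf_\La\frac1n\log\det G_\La=\int\log g\ud k\qquad(G\in\mc G). \label{szego}
\end{equation}
It follows from the Helson-Lowdenslager theorem~\cite{HL}: the squared distance in $L^2(G)$ from a character to the span of its lexicographic predecessors is $\exp\int\log g$. Indeed, $\det G_\La$ is the product of the squared distances to the predecessors within $\La$. These are at least $\exp\int\log g$ and approach it away from the boundary.

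\begin{lem}[Compactness]\label{comp}
If $\nu_m\in\mc P$ have bounded $p$-th moments, a subsequence converges weakly to some $\nu\in\mc P$. Along it, $G_{\nu_m}\to G_\nu$ weakly, $\limsup s(\nu_m)\le s(\nu)$, and $\liminf e(\nu_m)\ge e(\nu)$.
\end{lem}

\begin{proof}
Tightness gives the subsequence, and second moments converge because $p>2$. Relative entropy with respect to a fixed Gaussian is lower semicontinuous. Hence each $S(x_\La)$ is upper semicontinuous along the subsequence, and so is the infimum $s$.

For the energy, write $x=x'+x''$, where $x'_i$ is $x_i$ clipped to $[-M,M]$. Treating $|b|\le1+|a|$ and $|b|>1+|a|$ separately, we find
\[
|u_X(a+b)-u_X(a)-u_X(b)|\le Cw_XR(a,b),\qquad R(a,b)=(1+|a|)^{p-1}|b|+(1+|a|)|b|^{p-1}.
\]
By Eq.~\eqref{U}, the energy density of $x''$ is at least $-C\E|x_0''|^2\ge-CM^{2-p}$. Therefore
\[
e(\nu_m)\ge\sum_{X\ni0}\E_{\nu_m}\Big[\frac{u_X(x'_X)}{|X|}-Cw_XR(x'_X,x''_X)\Big]-CM^{2-p}.
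\]
For fixed $M$ the integrands are continuous and $O(w_X(1+|x_X|)^{p-1})$, so we may let $m\to\infty$. Then let $M\to\infty$, using dominated convergence under $\nu$.
\end{proof}

Since $s-e\le C+C\E x_0^2-c\E|x_0|^p$, the superlevel sets of $s-e$ have bounded $p$-th moments. Thus the maximum defining $f$ is attained, and the superlevel sets of $f$ are weakly compact. Concavity holds because $s-e$ is affine. The Gaussian field maximizes entropy and is itself a competitor, so Eq.~\eqref{szego} gives
\begin{equation}
\int\log(2\pi eg)\ud k-C(1+\|G\|)^{p/2}\le2f[G]\le\int\log(2\pi eg)\ud k+C\|G\|. \label{gauss}
\end{equation}
Hence $f$ is finite exactly on $\mc D$.

Call $\nu\in\mc P$ \emph{tame} if $s(\nu)>-\infty$, $G_\nu\ge c_\nu\ud k$ with $c_\nu>0$, and
\begin{equation}
\Big(\E\Big|\sum_ja_jx_j\Big|^p\Big)^{1/p}\le C_\nu\|a\|_2\quad\text{for all finitely supported }a. \label{tame}
\end{equation}
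Then $G_\nu$ has a density $g_\nu$ bounded above and below, so it is regular. The standard block construction~\cite{Israel,Georgii} produces tame laws.

\begin{lem}[Tiling]\label{tile}
Along a sequence of cubes, let $x\in\R^\La$ have an even law, finite entropy, second moments $K$, and bounded $\nn x$. Then there are tame laws $\nu_\La$ and numbers $\eta\to0$ with
\[
g_{\nu_\La}=(1-\eta)\overline K+\eta,\qquad (s-e)(\nu_\La)\ge(1-\eta)\frac{S(x)-\E U(x)}n-o(1).
\]
\end{lem}

\begin{proof}
Let $L'=L+\lceil\sqrt L\rceil$ and $1-\eta=(L/L')^d$. Place independent copies of $x$ on the translates of $\La$ by $L'\Z^d$. Fill the remaining sites with independent standard Gaussians, and shift by a vector uniform in $\{1,\dots,L'\}^d$. The blocks are centered, which gives $g_{\nu_\La}$. Given the shift, they are independent and symmetric, so Khintchine's and Minkowski's inequalities give Eq.~\eqref{tame}. Concavity of entropy gives $s(\nu_\La)\ge(1-\eta)S(x)/n$.

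By Eq.~\eqref{T1}, replacing the Gaussians by zeros changes $e$ by $O(\eta^{1/p})$. After this replacement, a set $X$ of $\ell^\infty$ diameter at most $\sqrt L$ meets at most one block and contributes exactly as in $U(x)$. The other sets contribute $O(\sum_{X\ni0,\,\operatorname{diam}X>\sqrt L}w_X)=o(1)$ per site to either energy.
\end{proof}

It follows that for positive semidefinite matrices $K$ along any sequence of growing cubes,
\begin{equation}
\overline K\to G\text{ weakly}\quad\Longrightarrow\quad\limsup\frac1n\mc F_\La[K]\le f[G]. \label{upper}
\end{equation}
Indeed, we may assume that $\mc F_\La[K]/n$ is bounded below. The maximizing Gibbs measures are then even and, by Eq.~\eqref{U}, have bounded $\nn x$. Lemma~\ref{tile} and the semicontinuity of $f$ give Eq.~\eqref{upper}. Taking $K=G_\La$ gives one half of the first limit in the theorem. Using the marginals of a maximizing $\nu$ as competitors gives the other.

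Now let $A\in\mc A$. The finite-volume variational principle gives
\[
\frac1n\Omega_\La[A_\La]\le\frac12\int A\,\overline{G_\La}\ud k-\frac1n\mc F_\La[G_\La].
\]
The integral converges to $\int A\ud G$ if $A$ is continuous. By dominated convergence, it also does so if $G$ is regular and $\int A\ud G<\infty$. In particular $\Omega_\La[A_\La]\le Cn$. Since $A_\La\succeq-C$, the Gibbs measures of $A_\La$ have bounded $\nn x$. Applying Lemma~\ref{tile} to them, we see that $\liminf\Omega_\La[A_\La]/n$ is at least the right side of
\begin{equation}
\omega[A]=\inf_{\nu\ \mathrm{tame}}\Big(\frac12\int Ag_\nu\ud k-s(\nu)+e(\nu)\Big). \label{omegatame}
\end{equation}
That right side is at least the infimum in Eq.~\eqref{omega}. This proves Eqs.~\eqref{omega} and~\eqref{omegatame}, and the extension to $\mc G$ for continuous $A$. The symbols of the finite-volume Green's functions have bounded mass, and their limit points are minimizers by Eq.~\eqref{upper}. The last assertion is the Fenchel-Moreau theorem. Q.E.D.

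\vspace{1em}
\textit{Proof of Theorem~\ref{lw}:}
Eq.~\eqref{phi} follows from Theorem~\ref{var} and Eq.~\eqref{szego}. Fix $G\in\mc D$ and put $\Psi(h)=2f[hG]$. On the open cone of functions bounded away from zero, in $C(\T)$ or in $L^\infty(G)$, the function $\Psi$ is concave and, by Eq.~\eqref{gauss}, locally bounded. It is therefore continuous and has a supergradient at $1$, that is, a bounded linear functional $\ell$ with $\Psi(h)\le\Psi(1)+\ell(h-1)$. It is Gateaux differentiable at $1$ if this supergradient is unique.

We first work in $C(\T)$. Let $x$ have the Gibbs law attaining $\mc F_\La[G_\La]$, so that $\nn x$ is bounded. Integration by parts gives
\[
\E[\nabla U(x)x^T]=-\Sigma_\La[G_\La]G_\La.
\]
Let $h$ be a trigonometric polynomial and $\sigma_\La=\frac1n\Tr[h_\La\Sigma_\La[G_\La]G_\La]$. Since $\nn{h_\La x}\le C\nn x$, Eq.~\eqref{T1} shows that $\sigma_\La$ is bounded. For small $|t|$, apply the filter $T=I+th_\La$. Using $S(Tx)=S(x)+\log\det T$ and Eq.~\eqref{T2}, we obtain
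\[
\frac1n\mc F_\La[TG_\La T]\ge\frac1n\mc F_\La[G_\La]+t\int h\ud k+t\sigma_\La-Ct^2.
\]
The symbol of $TG_\La T$ converges weakly to $(1+th)^2G$. Let $\sigma$ be any limit point of $\sigma_\La$, and let $\ell$ be any supergradient. By Eq.~\eqref{upper},
\[
2t\Big(\int h\ud k+\sigma\Big)-Ct^2\le\Psi\big((1+th)^2\big)-\Psi(1)\le2t\,\ell(h)+t^2\ell(h^2).
\]
As $t$ may have either sign, $\ell(h)=\int h\ud k+\sigma$. So $\sigma_\La$ converges and $\ell$ is unique. Viewing $\ell$ as a measure, set $\Theta[G]=\ell-\mathrm dk$. This proves the derivative formula and Eq.~\eqref{theta}.

If $G$ is an equilibrium Green's function for $A\in C(\T)$, then $G\in\mc D$ and $AG$ is a supergradient of $\Psi$. Eq.~\eqref{dyson} follows. The converse is harder, because Eq.~\eqref{dyson} only compares $G$ with its continuous multiples. We need a monotonicity property and two lemmas.

For $G,G'\in\mc G$ of mass at most $R$, there is $\kappa=\kappa(R)$ with
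\begin{equation}
\Phi_\La[(G+G')_\La]\ge\Phi_\La[G_\La]-\kappa n\|G'\|,\qquad\text{hence}\qquad\phi[G+G']\ge\phi[G]-\kappa\|G'\|\ \text{ if }G\in\mc D. \label{mono}
\end{equation}
To see this, take a near minimizer $x$ in Eq.~\eqref{J}. Comparison with the Gaussian bounds $\nn x$. Add an independent centered Gaussian $\xi$ with covariance $G'_\La$. By the data processing inequality, $J(x+\xi)\le J(x)$. The linear term in Eq.~\eqref{T2} has mean zero, and $\nn\xi^2=C\|G'\|$.

\begin{lem}[Stability of tame laws]\label{stab}
If $\nu$ is tame and $G_m\in\mc D$ converge to $G_\nu$ in total variation, then
\[
\liminf_m\phi[G_m]\ge2(s-e)(\nu)-\int\log(2\pi eg_\nu)\ud k .
\]
\end{lem}

\begin{proof}
Let $T_m=\min(1,\sqrt{g_m/g_\nu})$. Then $\log T_m$ is integrable and $\|1-T_m\|_{L^2}\to0$. Fix $m$, write $T=T_m$, and let $x$ have the marginal law of $\nu$ on $\La$. Applying Eq.~\eqref{tame} to each row gives $\nn{x-T_\La x}\le C_\nu\|1-T\|_{L^2}$.

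The symbol of $T_\La(G_\nu)_\La T_\La$ converges weakly to $T^2G_\nu$. This is clear for trigonometric polynomials $T$. It extends by $L^2$ approximation, because $g_\nu$ is bounded and $\Tr[h_\La^2]\le n\|h\|_{L^2}^2$. Using $T_\La x$ as a competitor, Eqs.~\eqref{T1}, \eqref{szego} and~\eqref{upper} give
\[
f[T^2G_\nu]\ge(s-e)(\nu)+\int\log T\ud k-C\|1-T\|_{L^2}.
\]
The term $\int\log T$ cancels on passing to $\phi$, so the claimed bound holds for $\phi[T_m^2G_\nu]$. Finally, $G_m-T_m^2G_\nu$ is positive with mass tending to zero, and Eq.~\eqref{mono} applies.
\end{proof}

\begin{lem}\label{test}
Let $G\in\mc D$, and let $A\in\mc A$ be $G$-integrable. Suppose that $\ell(h)=\int Ah\ud G+\ell_s(h)$ is a supergradient of $\Psi$ at $1$ in one of the following settings:

(i) on $C(\T)$, with $\ell_s=0$;

(ii) on $L^\infty(G)$, with $\ell_s$ a positive functional carried by sets of arbitrarily small $G$-measure.

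\noindent Then $\omega[A]\ge\frac12\int A\ud G-f[G]+\frac12\ell_s(1)$.
\end{lem}

\begin{proof}
Fix a tame $\nu$. Choose a symmetric set of full Lebesgue measure that is null for the singular part of $G$. Put $h_*=g_\nu/g$ on this set and $h_*=0$ elsewhere, so that $h_*G=G_\nu$. Let $h_m$ be $h_*$ clipped to $[1/m,m]$. By dominated convergence,
\[
h_m\to h_*\ \text{ in }L^1\big((1+|A|)G\big),\qquad\log h_m\to\log h_*\ \text{ in }L^1(\mathrm dk).
\]
Since $\mathrm dk\ll G$, both limits persist if we alter $h_m$ on a set of sufficiently small $G$-measure, keeping its values in $[1/m,m]$. In case (i) we use Lusin's theorem to make $h_m$ continuous. In case (ii) we set $h_m=1/m$ on a carrier of $\ell_s$.

In both cases $\ell(h_m)\to\int Ag_\nu\ud k$, and Lemma~\ref{stab} gives $\liminf\Psi(h_m)\ge2(s-e)(\nu)$. The supergradient inequality therefore yields
\[
2(s-e)(\nu)\le2f[G]+\int Ag_\nu\ud k-\int A\ud G-\ell_s(1).
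\]
Now use Eq.~\eqref{omegatame}.
\end{proof}

If $G$ solves Eq.~\eqref{dyson}, then $AG$ is the supergradient on $C(\T)$. Case (i) shows that $G$ is an equilibrium Green's function. Q.E.D.

\vspace{1em}
\textit{Proof of Theorem~\ref{rep}:}
Let $G$ be regular, and let $\ell$ be any supergradient of $\Psi$ at $1$ on $L^\infty(G)$. For $0\le h\le1$, Eq.~\eqref{mono} gives $\ell(h)\ge\Psi(1+h)-\Psi(1)\ge-\kappa\int h\ud G$. So $\ell+\kappa G$ is positive. By the Yosida-Hewitt theorem~\cite{YH}, a positive functional on $L^\infty(G)$ is the sum of a nonnegative element of $L^1(G)$ and a positive functional carried by sets of arbitrarily small measure. Hence
\[
\ell(h)=\int Ah\ud G+\ell_s(h),\qquad A\in L^1(G),\quad A\ge-\kappa,
\]
with $\ell_s$ as in Lemma~\ref{test}(ii). Because $1/g$ is bounded, $A\in\mc A$. Lemma~\ref{test} and Eq.~\eqref{omega} now give
\[
\frac12\int A\ud G-f[G]+\frac12\ell_s(1)\le\omega[A]\le\frac12\int A\ud G-f[G].
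\]
Thus $\ell_s=0$, and $G$ is an equilibrium Green's function for $A$.

The restriction of $\ell$ to $C(\T)$ is $\mathrm dk+\Theta[G]$. This determines $A$, so the supergradient on $L^\infty(G)$ is unique. It also shows that $\Sigma[G]:=A-1/g$ satisfies $\Theta[G]=\Sigma[G]G$.

Suppose that $G$ is also an equilibrium Green's function for $A'\in\mc A$. Then $A'\in L^1(G)$. Since $hG$ is regular whenever $h$ and $1/h$ are positive and bounded, Eq.~\eqref{omega} shows that $A'G$ is a supergradient. Hence $A'=A$.

Finally, let $h$ be a trigonometric polynomial, so that $h/g$ is bounded. The concave functions $t\mapsto\frac2n\mc F_\La[(G+th)_\La]$ converge near $0$ to $\Psi(1+th/g)$. The limit is differentiable at $0$ with derivative $\int Ah\ud k$, so the derivatives at $0$ converge to this value. In the same way, the derivatives of $\frac1n\log\det(G+th)_\La$ converge to $\int h/g\ud k$. Subtraction gives the last assertion. Q.E.D.

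\vspace{1em}
\textit{Proof of Theorem~\ref{bdry}:}
Write $G+t$ for $G+t\ud k$. By Eqs.~\eqref{gauss} and~\eqref{mono}, the function $\phi[G+t]+\kappa t$ is bounded and nondecreasing on $(0,1]$, so the limit exists. For $G\in\mc D$ it is at least the value~\eqref{phi} by Eq.~\eqref{mono}, and at most that value by the semicontinuity of $f$. Each map $G\mapsto\phi[G+t]+\kappa t$ is upper semicontinuous in total variation, hence so is their infimum. Eq.~\eqref{mono} also gives $\limsup\Phi_\La[G_\La]/n\le\phi[G+t]+\kappa t$ for every $t\in(0,1]$.

If $G_\nu\in\mc D$, set
\[
j(\nu)=\lim_\La\frac{J(x_\La)}n=\frac12\int\log(2\pi eg_\nu)\ud k-s(\nu)\ge0.
\]
On $\mc D$ we then have $\phi[G]=-2\min_{G_\nu=G}(j+e)(\nu)$. Let $\nu^t$ denote the law of $x+\sqrt t\,\zeta$, where $x\sim\nu$ and $\zeta$ is independent standard Gaussian white noise. For $G\in\mc G$, take minimizers $\nu_\tau$ for $G+\tau$. They have bounded $p$-th moments, and $j(\nu_\tau^t)\le j(\nu_\tau)$. Let $\tau\downarrow0$ and apply Lemma~\ref{comp} to $\nu_\tau$ and $\nu_\tau^t$. We obtain $\nu\in\mc P$ with $G_\nu=G$ and
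\begin{equation}
j(\nu^t)+e(\nu)\le-\tfrac12\phi[G]\qquad\text{for all }t>0. \label{nu}
\end{equation}
If $G$ is singular and $G_\mu=G$, then $s(\mu^t)\ge\frac12\log(2\pi et)$ forces $j(\mu^t)=0$. Hence $\phi[G+t]\ge-2e(\mu^t)\to-2e(\mu)$. Together with Eq.~\eqref{nu}, this proves Eq.~\eqref{sing}.

It remains to bound $\Phi_\La[G_\La]$ from below when $g>0$ almost everywhere on $\supp G$. Fix $a>0$. Let $Q_1,Q_2,Q_3$ be the spectral projections of $G_\La$ on $[a,\infty)$, $[n^{-2},a)$ and $[0,n^{-2})$. We claim that
\begin{equation}
\lim_{a\downarrow0}\limsup_\La\frac{\rk Q_2}n=0. \label{rank}
\end{equation}
For $\tau>0$, Eq.~\eqref{szego} applied to $G+2\tau$ and $G+\tau$ gives
\[
\limsup_\La\frac{\rk(Q_2+Q_3)}n\,\log\frac{a+2\tau}{a+\tau}\le\int\log\frac{g+2\tau}{g+\tau}\ud k.
\]
Letting $a\downarrow0$ and then $\tau\downarrow0$ bounds the limiting fraction by $|\{g=0\}|=1-|\supp G|$.

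On the other hand, let $0\le\chi\le1$ be smooth and vanish on $\supp G$. Consider a column $v$ of $\chi_\La$ whose index is at distance at least $\sqrt L$ from $\La^c$. The Fourier coefficients of $\chi$ decay rapidly, so $|v|^2\to\int\chi^2$ and $|(I-Q_3)v|^2\le n^2v^TG_\La v\to0$, uniformly in such columns. Thus
\[
\rk Q_3\ge\Tr[\chi_\La Q_3\chi_\La]\ge n\Big(\int\chi^2\ud k-o(1)\Big).
\]
Since $\int\chi^2$ can be taken arbitrarily close to $1-|\supp G|$, Eq.~\eqref{rank} follows.

Let $x$ have the marginal law on $\La$ of the $\nu$ in Eq.~\eqref{nu}. The event $B=\{|Q_3x|\le1\}$ fails with probability $\delta\le1/n$. Put $y=1_B(Q_1+Q_2)x$ and $K=\E yy^T\preceq G_\La$. For $0<\ve<1$, define
\[
z=\sqrt{1-\ve}\,(y+\xi')+\sqrt\ve\,\xi,
\]
where $\xi'$ and $\xi$ are centered Gaussians with covariances $G_\La-K$ and $G_\La$, independent of each other and of $x$. Then $\E zz^T=G_\La$.

The variables $|x_i|^p$ are identically distributed, so $\nn{x-y}^p\le(1+\E[1_{B^c}\|x\|_p^p])/n\to0$. Hence $G_\La-K$ has trace $o(n)$ and bounded diagonal, and $\nn{\xi'}\to0$. By Eq.~\eqref{T1},
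\begin{equation}
\E U(z)/n\le e(\nu)+C\sqrt\ve+o(1). \label{en}
\end{equation}

We now estimate $J(z)$. The component $Q_3z$ is Gaussian and independent of the others. The vector $Q_2\xi$ is independent of $(y,\xi',Q_1\xi)$, so $S(Q_2z\,|\,Q_1z)\ge S(\sqrt\ve\,Q_2\xi)$. Therefore
\[
J(z)\le J(Q_1z)+\tfrac12\rk Q_2\,\log(1/\ve).
\]
Set $t=\ve a$, $w=Q_1(x+\sqrt t\,\zeta)$ and $w'=Q_1(y+\sqrt t\,\zeta)$. Data processing gives $J(Q_1z)\le J(w')$ and $J(w)\le J(x+\sqrt t\,\zeta)$. Moreover $\E w'w'^T\preceq\E ww^T$, and $w=w'$ on $B$. Conditioning on $1_B$, and using the Gaussian entropy bound on $B^c$, we find
\[
J(w')-J(w)\le S(w)-S(w')\le\log2+\frac{\delta n}2\log\Big(1+\frac{\|G\|}{t\delta}\Big)=O(\log n).
\]
Combining these bounds with Eqs.~\eqref{J}, \eqref{nu} and~\eqref{en} gives
\[
\liminf_\La\frac{\Phi_\La[G_\La]}n\ge\phi[G]-C\sqrt\ve-\log(1/\ve)\limsup_\La\frac{\rk Q_2}n .
\]
Let $a\downarrow0$ and then $\ve\downarrow0$. Q.E.D.

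\vspace{1em}
\textit{Proof of Theorem~\ref{fail}(a):}
Let $A(k)=-2\beta\sum_{i=1}^d\cos k_i$. Consider the model with periodic boundary conditions and even $L$, and let $K$ be its Green's function. The periodic quadratic form differs from $A_\La$ in $O(L^{d-1})$ entries. By the finite-volume variational principle, its free energy is therefore at most $n\omega[A]+o(n)$. Hence the diagonal of $K$, which is constant, is bounded. By Eq.~\eqref{upper}, any weak limit $G$ of $\overline K$ is an equilibrium Green's function for $A$.

The infrared bound of Fr\"ohlich, Simon and Spencer~\cite{FSS} states that the eigenvalue of $K$ at momentum $k\ne0$ is at most $[2\beta\sum_i(1-\cos k_i)]^{-1}$. For $d\ge3$ this gives $G(\T\setminus\{0\})\le C/\beta$. On the other hand, $f$ is bounded above, so comparison with $\delta_0+\mathrm dk$ gives $-\beta d\|G\|-C\le\omega[A]\le-\beta d+C$. Thus $G(\{0\})>0$ for large $\beta$.

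Let $\nu$ attain $f[G]$. It minimizes the affine functional $\frac12\int A\ud G_\nu-s(\nu)+e(\nu)$. The spatial average $\bar x$ of the field satisfies $\E\bar x^2=G(\{0\})>0$. After changing the sign of the field if necessary, we may condition on the invariant event $\{\bar x>0\}$. By affinity, this gives a minimizer $\nu_+$ with mean $m_+>0$.

Now put $A'(k)=A(2k)$. This model consists of $2^d$ decoupled copies of the previous one, so $\omega[A']=\omega[A]$. Place independent copies of $\nu_+$ on the cosets of $2\Z^d$. The result is a stationary minimizer for $A'$ with $\E x_0x_{e_1}=m_+^2$. Multiplying $x_j$ by $(-1)^{j_1}$ and by an independent global random sign gives another, with $\E x_0x_{e_1}=-m_+^2$. By Theorem~\ref{lw}, both Green's functions solve Eq.~\eqref{dyson} for $A'$. Q.E.D.

\vspace{1em}
\textit{Proof of Theorem~\ref{fail}(b):}
It suffices to treat $d=1$. For larger $d$, place the singular measures constructed below on a coordinate axis of $\T$, which makes the fields constant in the other directions. Put $\fm[G]=\min\{\E x_0^4:G_\nu=G\}$. This functional is weakly lower semicontinuous by Lemma~\ref{comp}, and $\phi[G]=-2\lambda\fm[G]$ for singular $G$.

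Let $\mc K$ be the weakly compact set of Green's functions of stationary $\pm1$-valued sequences. On $\mc K$ we have $\fm=1$. We show that removing a small amount of spectral mass can raise $\fm$ by a fixed amount. The construction uses Ruzsa's Sidon set~\cite{Ruzsa} and the known fact that sums of characters over a Sidon set are not flat in $L^4$; see, for example, Ref.~\cite{Abd}.

\begin{lem}\label{sidon}
There is $c_0>0$ with the following property. For every $\delta>0$, there are $G\in\mc K$ and a continuous $0\le\chi\le1$ with $\int\chi\ud G>1-\delta$ and $\fm[\chi G]>1+c_0$.
\end{lem}

\begin{proof}
Let $q$ be a large prime and $N=q(q-1)$. Identify $\Z_N$ with $\mathbb F_q^\times\times\mathbb F_q$, and let $D=\{(t,t):t\in\mathbb F_q^\times\}$. An unordered pair in $D$ is determined by its sum, since two field elements are determined by their sum and product. With $e_k(j)=e^{2\pi ikj/N}$ and normalized norms, this gives
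\begin{equation}
\Big\|\sum_{k\in D}a_ke_k\Big\|_4^4=2\Big(\sum|a_k|^2\Big)^2-\sum|a_k|^4. \label{B2}
\end{equation}

The values of $w=q^{-1/2}\sum_{k\in D}e_k$ are normalized Gauss sums. Thus $|w|=1$ outside a set of $2q-2$ points. On that set $|w|\le1$, except that $w(0)=(q-1)/\sqrt q$. Let $z$ equal $1$ on that set and $w$ elsewhere. Then $|z|=1$ and $\|z-w\|_2^2=O(1/q)$. Also
\[
\widehat{z^3}(k)=q^{-3/2}\big(r(k)-(q-1)^2/q\big)+O(1/q),
\]
where $r(k)$ counts the ordered triples in $D$ with sum $k$. For $k\in3D:=\{3k':k'\in D\}$, rescaling shows that $r(k)$ counts the solutions of $s_1s_2s_3=1$, $s_1+s_2+s_3=3$. Given $s_1=s$, the other two are the roots of a quadratic with discriminant $(s-1)^2(s-4)/s$. The Legendre symbols of $s(s-4)$ sum to $-1$, so $r(k)=q+O(1)$. Hence $\sum_{k\in3D}|\widehat{z^3}(k)|^2=O(1/q)$.

On the group $\Gamma=(\R/2\pi\Z)\times\Z_N$, define
\[
b(\theta,j)=\sgn\operatorname{Re}\big(e^{i\theta}z(j)\big)=\sum_{l\ \mathrm{odd}}c_le^{il\theta}z(j)^l,\qquad|c_l|=\frac2{\pi|l|}.
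\]
By the preceding estimates, there is a finite symmetric set $E\subset\widehat\Gamma=\Z\times\Z_N$ with $\sum_E|\hat b|^2=1-o(1)$ as $q\to\infty$, which contains no $(1,k)$ with $k\notin D$ and no $(3,k)$ with $k\in3D$.

Let $\gamma=(\alpha,1)\in\Gamma$ with $\alpha/2\pi$ irrational. Its multiples are equidistributed, and evaluation at $\gamma$ embeds $\widehat\Gamma$ in $\T$. With $\gamma_0$ uniform in $\Gamma$, the sequence $b(\gamma_0+j\gamma)$ has a Green's function $G\in\mc K$ consisting of atoms of masses $|\hat b|^2$. Any stationary sequence with Green's function $1_EG$ has the form $x_j=Y(j\gamma)$. Here $Y$ is a random real trigonometric polynomial on $\Gamma$ with spectrum in $E$, and $\E|\hat Y|^2=|\hat b|^2$ on $E$. Averaging over $j$ gives $\E x_0^4=\E\|Y\|_4^4$.

We claim that $\liminf_q\fm[1_EG]>1$. If not, then along a subsequence there are such $Y$ with $\E\|Y^2-1\|_2^2\to0$. Let $\sigma=\sgn Y\in\{\pm1\}$, so that $\E\|Y-\sigma\|_4^4\to0$. Let $Y_1=\sum_{k\in D}a_ke_k$ and $\sigma_1$ be the coefficients of $e^{i\theta}$ in $Y$ and $\sigma$. We have $|\sigma_1|\le2/\pi$ pointwise, while $\E\|Y_1\|_2^2\to4/\pi^2$. So the nonnegative variable $\|Y-\sigma\|_4^4+4/\pi^2-\|\sigma_1\|_2^2$ has mean tending to zero. We can therefore choose realizations with
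\[
\|Y-\sigma\|_4\to0,\qquad\|Y_1\|_2\to2/\pi,\qquad\|Y_1\|_4\le2/\pi+o(1).
\]
Eq.~\eqref{B2} then forces $|a_k|\to2/\pi$ for some $k=k(q)\in D$.

Put $\psi=\operatorname{Re}(e^{i\theta}e_ka_k/|a_k|)$. Then $\int Y\psi=|a_k|$ and $\int|\psi|=2/\pi$, so
\[
\int|\psi|\,|\sigma-\sgn\psi|=\int|\psi|-\int\sigma\psi\to0 .
\]
The distribution of $\psi$ is the arcsine law for every $q$, so $\|Y-\sgn\psi\|_1\to0$. But the Fourier coefficient at $(3,3k)$ vanishes for $Y$ and has modulus $2/(3\pi)$ for $\sgn\psi$. This contradiction proves the claim.

To finish, take continuous $\chi$ decreasing to $1_E$ and use the lower semicontinuity of $\fm$.
\end{proof}

Let $O_\delta$ be the set of $G\in\mc K$ that admit a function $\chi$ as in Lemma~\ref{sidon}. It is nonempty, and it is open because $\fm$ is lower semicontinuous. We show that it is dense, using the product construction of generalized Morse sequences~\cite{Keane}.

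Periodic orbit measures are weakly dense among stationary $\pm1$-valued laws~\cite{Parth}. So there is a periodic sequence $b$ whose Green's function $G_b$ lies in $O_\delta$, with some function $\chi$. Given any periodic $\pm1$ sequence $x$ and a multiple $M$ of its period, let $G'$ be the Green's function of $x_jb_{\lfloor j/M\rfloor}$. As $M\to\infty$, $G'$ converges weakly to the Green's function of $x$. The correlation of the product at lag $Mj$ equals that of $b$ at lag $j$, so $k\mapsto Mk$ maps $G'$ to $G_b$. Consequently, if a field has Green's function $\chi(M\cdot)G'$, its restriction to $M\Z$ has Green's function $\chi G_b$. Hence $\fm[\chi(M\cdot)G']\ge\fm[\chi G_b]$, and $G'\in O_\delta$. This proves density.

The set $\{G\in\mc K:\int\log(1+g)\ud k<\delta\}$ is open by the infimum formula in Eq.~\eqref{szego}. It is dense because it contains the periodic Green's functions. By Baire's theorem, there is a singular $G\in\bigcap_mO_{1/m}$. The corresponding singular measures $\chi_mG$ converge to $G$ in total variation, and yet
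\[
\phi[\chi_mG]<-2\lambda(1+c_0),\qquad\phi[G]=-2\lambda .
\]
A continuous extension would have to coincide with that of Theorem~\ref{bdry}, so none exists. Q.E.D.

\end{document}
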